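# Entropy of tilings by long ribbons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the asymptotic entropy of tilings of large rectangles by ribbons (rim hooks) with $n$ cells. The number of tilings grows by a factor $(e/\pi+o(1))\,n$ per ribbon; earlier bounds placed this factor between $n/e$ and $n$. Our upper bound holds for every $n$ and every region, and its constant is exact for dominoes. It follows that in a uniformly random tiling by long ribbons, the first cells of the ribbons on a typical diagonal form the sine process in the limit.

The method is to color the ribbons with $n$ colors and to reduce the colored problem to $n$ independent problems about ordinary tableaux, as Borodin did for increasing subsequences of colored permutations.

## 1. Introduction

Chen and Kargin [CK] studied the number $t(R)$ of tilings of a region $R$ of the square lattice by ribbons with $n$ cells. They proved that for growing rectangles the entropy per tile
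$$\frac{n\log t(R)}{|R|}$$
has a limit $\mu_n$, and that $n/e\le e^{\mu_n}\le en$. (All our logarithms are natural.) For $n=2$ ribbons are dominoes, and $\mu_2=2G/\pi$, where $G$ is Catalan's constant [K], [TF]. We know of no exact evaluation for any $n\ge3$.

Ribbon tilings of Young diagrams are classical in the character theory of symmetric groups. For general regions, their invariants were found by Pak [P], and their height functions and local moves were studied by Sheffield [S].

Blackburn, Chen, and Kargin [BCK] later showed that $t(R)\le n^{|R|/n}$ for every region. Thus $e^{\mu_n}/n$ lies between $1/e$ and $1$. These are the best asymptotic bounds known to us. They leave open whether the ratio converges as $n\to\infty$, and what its limit is.

We settle this question by proving that
$$\mu_n=\log\frac{en}{\pi}+O\left(\sqrt{\frac{\log n}{n}}\right).$$
The upper bound holds without an error term. For every $n\ge 2$ and every finite region,
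$$t(R)\le e^{\lambda_n|R|/n},\qquad \lambda_n=-\frac{2n}{\pi}\int_0^{\pi/(2n)}\log(2\sin u)\,du. \tag{1.1}$$
Here $\lambda_n<\log n$ and $\lambda_2=\mu_2$. The values of $e^{\lambda_n}$ for $n=2,3,4$ are approximately $1.792$, $2.636$, $3.491$.

The agreement of the two bounds also determines local statistics. As $n\to\infty$, the first cells of the ribbons on a typical diagonal converge, after rescaling, to the sine process of Random Matrix Theory. The exact value of $\mu_n$ for fixed $n\ge3$ remains open.

The plan of the proof comes from Borodin [B]. He used the isomorphism between the rim hook lattice and a product of Young lattices, see [SW], [FS], to split a colored permutation into asymptotically independent ordinary ones, and he finished with elementary probability. That isomorphism counts tableaux, which are tilings with ordered tiles, so it does not count tilings directly. We apply it to independent tableaux with many coinciding entries and break the ties at random. The resulting tiling then almost determines the tableaux.

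Two further ingredients have earlier sources. Free-fermion transfer matrices for dominoes go back to Lieb [Li]. The one-color model of Section 5 is a discrete version of the tableaux in a diagonal strip studied by Baryshnikov and Romik [BR], and is close to Boutillier's bead model [Bo].

## 2. Ribbon tilings and colored words

Fix $n\ge2$. A *cell* is a point $(x,y)\in\mathbb Z^2$, and its *level* is $x+y$. A *ribbon* is a sequence of $n$ cells in which each cell after the first is the right or upper neighbor of the preceding one. For a region $R$ we write $R_\ell$ for the set of its cells of level $\ell$, ordered by increasing $x$.

The number of tilings of a $W\times H$ rectangle is supermultiplicative in each side and is at most $3^{WH}$. Hence the limit
$$\mu_n=\lim\frac{n\log t(W\times H)}{WH}$$
exists as $W,H\to\infty$ through multiples of $n$.

A *block* is a translate of $\{0,\dots,n-1\}^2$ by a vector of $n\mathbb Z^2$. Every block can be tiled by $n$ vertical ribbons.

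**Proposition 2.1.** *Let $U$ be a finite union of blocks whose translates by a lattice $\Gamma\subset n\mathbb Z^2$ of covolume $v$ are pairwise disjoint. Then $\log t(U)\le\mu_nv/n$.*

*Proof.* A large $M\times M$ square made of blocks contains $(1+o(1))M^2/v$ of the translates. Tile each of them arbitrarily, tile the remaining blocks vertically, and let $M\to\infty$. ∎

The *color* of a ribbon is the level of its first cell modulo $n$. A tiling thus writes on each $R_\ell$ a word in the alphabet $\{0,\dots,n-1\}$.

Let $w$ and $w'$ be words on $R_{\ell-1}$ and $R_\ell$, and put $c=\ell\bmod n$. Let $X\subset R_{\ell-1}$ and $Y\subset R_\ell$ be the sets of cells carrying the letter $c$. We call $w$ and $w'$ *compatible* if

1. they become equal when all letters $c$ are deleted;
2. for every $k$, the $k$th cell of $R_{\ell-1}\setminus X$ is a neighbor of the $k$th cell of $R_\ell\setminus Y$.

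**Proposition 2.2.** *Suppose that every $R_\ell$ is finite. Then tilings of $R$ are in bijection with sequences $(w_\ell)$ of words on the sets $R_\ell$ in which consecutive words are compatible.*

*Proof.* The ribbons passing from level $\ell-1$ to level $\ell$ are exactly those of color other than $c$. They keep their order, since $x$ increases by $0$ or $1$ along each of them. This gives compatibility.

Conversely, given the words, join the pairs of cells in condition 2. Joined cells have the same color. A cell of color $c'$ and level $\ell$ is joined to level $\ell-1$ unless $\ell\equiv c'$, and to level $\ell+1$ unless $\ell+1\equiv c'$. Hence the resulting chains have exactly $n$ cells. The two constructions are mutually inverse. ∎

## 3. Transfer matrices

Let $R$ be a finite region with $t(R)>0$. Put $b_\ell=|R_\ell|$, and let $a_\ell$ be the number of ribbons starting on level $\ell$. Since
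$$b_\ell=a_\ell+a_{\ell-1}+\dots+a_{\ell-n+1},$$
the numbers $a_\ell$ do not depend on the tiling, cf. [S].

Let $\Omega_\ell$ be the set of words on $R_\ell$ with $a_j$ letters $j\bmod n$ for each $j\in(\ell-n,\ell]$. Let $\mathbf T_\ell$ be the $0$–$1$ matrix of compatibility between $\Omega_{\ell-1}$ and $\Omega_\ell$. Far from $R$, the set $\Omega_\ell$ contains only the empty word. By Proposition 2.2,
$$t(R)=\prod_\ell\mathbf T_\ell, \tag{3.1}$$
where the factors are ordered by increasing $\ell$ and the product is a $1\times1$ matrix.

Let $A_\ell$ be the $R_{\ell-1}\times R_\ell$ adjacency matrix. Its graph is a disjoint union of paths, with $m_\ell=b_{\ell-1}+b_\ell$ vertices in total. Put
$$r_\ell=b_\ell-a_\ell=b_{\ell-1}-a_{\ell-n}.$$
We write $\Lambda^rA$ for the matrix of $r\times r$ minors of $A$. Its operator norm $\|\Lambda^rA\|$ is the product of the $r$ largest singular values of $A$.

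**Proposition 3.1.** *Index the rows and columns of $T_\ell=\Lambda^{r_\ell}A_\ell$ by the complements $X$ and $Y$ of the sets defining the minors. Then $\mathbf T_\ell=T_\ell\otimes I$.*

*Proof.* Let $c=\ell\bmod n$. A word of $\Omega_{\ell-1}$ is the same as a pair $(X,u)$, where $X$ is the set of positions of $c$ and $u$ is the word formed by the other letters. Likewise a word of $\Omega_\ell$ is a pair $(Y,u')$. The words $u$ and $u'$ range over the same set, and condition 1 says that $u=u'$.

Only the order-preserving bijection can contribute to the minor $T_\ell(X,Y)$. Hence this minor is $1$ if condition 2 holds and $0$ otherwise. ∎

The function
$$\phi(z)=\int_0^z\log(2\cos\pi u)\,du$$
is continuous and concave on $[0,\tfrac12]$, and $\phi(\tfrac12)=0$.

**Proposition 3.2.** *If $m_\ell>0$, then $\log\|T_\ell\|\le m_\ell\,\phi(r_\ell/m_\ell)$.*

*Proof.* We drop the index $\ell$. The nonzero singular values of $A$ are the positive eigenvalues of its graph. Since $R$ can be tiled, $T\neq0$, so there are at least $r$ of them.

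Take $k$ disjoint copies of the graph, and join all their components end to end into one path with $km$ vertices. Use the bipartition and the ordering of this path. Let $A'$ and $A''$ be the matrices of adjacency between its two sides before and after the new edges are added. The positive eigenvalues of the disjoint union do not depend on the bipartition, so
$$\|\Lambda^{kr}A'\|=\|T\|^k.$$

The entries of $\Lambda^{kr}A'$ and $\Lambda^{kr}A''$ are indicators of the existence of perfect matchings. Thus $0\le\Lambda^{kr}A'\le\Lambda^{kr}A''$ entrywise, and the norms satisfy the same inequality. The path has eigenvalues $2\cos\frac{\pi j}{km+1}$, $1\le j\le km$. Therefore
$$k\log\|T\|\le\sum_{j=1}^{kr}\log\Big(2\cos\frac{\pi j}{km+1}\Big)\le(km+1)\,\phi\Big(\frac{kr}{km+1}\Big).$$
Divide by $k$ and let $k\to\infty$. ∎

**Theorem 3.3.** *For every finite region that can be tiled,*
$$t(R)\le\prod_\ell\|T_\ell\|\le e^{\lambda_n|R|/n}.$$

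*Proof.* The first inequality follows from (3.1) and Proposition 3.1. We have $\sum m_\ell=2|R|$ and $\sum r_\ell=|R|(1-1/n)$. By Proposition 3.2 and Jensen's inequality,
$$\sum_\ell\log\|T_\ell\|\le2|R|\,\phi\Big(\frac12-\frac1{2n}\Big)=\frac{\lambda_n|R|}{n}.\qquad∎$$

Note that
$$\lambda_n=\log\frac{en}\pi+\frac{2n}\pi\int_0^{\pi/(2n)}\log\frac u{\sin u}\,du=\log\frac{en}\pi+O(n^{-2}). \tag{3.2}$$
The middle expression shows that $\lambda_n-\log n$ is strictly decreasing. It vanishes at $n=1$, so $\lambda_n<\log n$ for $n\ge2$.

## 4. Zigzag bands

Fix positive integers $N$ and $L$, and put $W=nN$. Call a level $\ell$ *shifted* if $0\le\ell<2nL$ and $\lfloor\ell/n\rfloor$ is odd. Let $d_\ell$ be the number of shifted levels not exceeding $\ell$. We consider the infinite band
$$B=\{(x,y):\ d_{x+y}\le x<d_{x+y}+W\}.$$

The set $B^+=\{x\ge d_{x+y}\}$ consists of all cells with $x\ge nL$, together with the cells with $0\le x<nL$ and $y<n(\lfloor x/n\rfloor+1)$. It is a union of blocks. Hence so is
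$$B=B^+\setminus\big(B^++(W,-W)\big).$$
The translates of $B$ by multiples of $(W,-W)$ are disjoint.

Number the cells on each level of $B$ from $1$ to $W$. The cell $p$ on level $\ell-1$ has the following neighbors on level $\ell$, whenever these numbers lie in $[1,W]$:
$$p,\ p+1\quad\text{if $\ell$ is not shifted};\qquad p-1,\ p\quad\text{if $\ell$ is shifted}. \tag{4.1}$$

Let $Z_L$ be the number of sequences $w_{-1},w_0,\dots,w_{2nL-1}$ of words on the corresponding levels of $B$ such that each word contains every letter $N$ times and consecutive words are compatible.

**Proposition 4.1.** *For every $N$,*
$$\mu_n\ge\limsup_{L\to\infty}\frac{\log Z_L}{2nNL}.$$

*Proof.* In a step into an unshifted level $\ell\equiv c$, a word may stay unchanged. It may also exchange a letter $c$ with a different letter immediately to its left. Hence any word can be turned into any rearrangement of it in $E=nW^2$ consecutive unshifted steps.

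We can therefore extend each sequence counted by $Z_L$ in both directions so that, for $\ell\le-E-1$ and for $\ell\ge2nL+E$, the word $w_\ell$ consists of $N$ repetitions of $0,1,\dots,n-1$. Proposition 2.2 gives a tiling of $B$.

On these distant levels the ribbons are vertical, and those in column $x$ have color $x\bmod n$. Their first cells thus have $y\equiv0\pmod n$. Consequently the tiling restricts to a tiling of the union $U$ of those blocks of $B$ that meet a level in $[-E-1,\,2nL+E]$. This restriction determines the original sequence, so $Z_L\le t(U)$.

The region $U$ occupies at most $h=2nL+2E+4n$ consecutive levels. Apply Proposition 2.1 with the lattice generated by $(W,-W)$ and $(0,h)$. We get $\log Z_L\le\mu_nNh$, and the claim follows. ∎

## 5. Interlacing arrays

An *array* is a sequence $x^{-1},x^0,\dots,x^{2L-1}$ of $N$-element sets of integers, called *layers*, with the following property. If $s$ is even and $s'=s\pm1$, then the elements of the layers $x^s$ and $x^{s'}$ satisfy
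$$x^s_1<x^{s'}_1<x^s_2<x^{s'}_2<\dots<x^s_N<x^{s'}_N. \tag{5.1}$$
In other words, an array is a tableau with strictly increasing rows and columns whose shape is a diagonal strip.

Take $n$ arrays, one for each color. For each level $\ell=ns+c$ with $-1\le s<2L$ and $0\le c<n$, create $N$ *cards* of color $c$. Their *values* are the elements of layer $s$ of the $c$th array. These cards are *born* on level $\ell$ and are *present* on the levels $\ell,\dots,\ell+n-1$. A card present on both levels $\ell-1$ and $\ell$ is said to *stay* on level $\ell$.

The next statement is the form of the rim hook correspondence of [SW], [FS] that we need. It imposes no relation between the $n$ arrays.

**Proposition 5.1.** *For each $\ell=-1,\dots,2nL-1$, arrange the cards present on level $\ell$ in a row with weakly increasing values. Suppose that the staying cards always keep their relative order. Then the colors of the cards in these rows form a sequence counted by $Z_L$.*

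*Proof.* Condition 1 of compatibility is clear. Consider a card of value $v$ that stays on level $\ell=ns+c$. Its position changes by the number of new cards of color $c$ preceding it, minus the number of old cards of color $c$ that preceded it.

The values of the old and new cards of color $c$ are all distinct and form an alternating sequence (5.1). The cards just counted are those of value less than $v$, and possibly the single card of value $v$. They therefore form an initial segment of that sequence.

For even $s$ the sequence begins with a new card, so the position changes by $0$ or $1$. For odd $s$ it begins with an old card, so the position changes by $-1$ or $0$. By (4.1), this is condition 2. ∎

**Proposition 5.2.** *Let $K\ge N$, and let $\mathcal F$ be the set of arrays with entries in $[1,K+N]$. Then*
$$\log|\mathcal F|\ge2L\Big(N\log\frac{eK}{\pi N}-1\Big).$$

*Proof.* Let $A$ be the $K\times K$ matrix with $A(p,p')=1$ if $p'\in\{p,p+1\}$ and $A(p,p')=0$ otherwise. Index $T=\Lambda^{K-N}A$ by $N$-element sets, as in Proposition 3.1. Then $T(X,Y)=1$ exactly when the order-preserving bijection between the complements of $X$ and $Y$ increases each element by $0$ or $1$. This means that
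$$|X\cap[1,p]|\le|Y\cap[1,p]|\quad\text{and}\quad|Y\cap[1,p+1]|\le|X\cap[1,p]|+1$$
for all $p$, or equivalently
$$y_1\le x_1<y_2\le x_2<\dots<y_N\le x_N.$$

The sum of the entries of $(TT^{\mathsf T})^L$ is at least $\|T\|^{2L}$. It counts the sequences $X^{-1},Y^0,X^1,\dots,X^{2L-1}$ in which neighbors interlace in this way. Adding $i$ to each $x_i$ and $i-1$ to each $y_i$ maps these sequences injectively into $\mathcal F$.

The graph of $A$ is a path with $2K$ vertices, and $\det A=1$. So $\|T\|$ is the reciprocal of the product of the $N$ smallest singular values of $A$:
$$\|T\|=\prod_{i=1}^N\Big(2\sin\frac{\pi(i-\frac12)}{2K+1}\Big)^{-1}\ge\Big(\frac K\pi\Big)^N\frac{4^NN!}{(2N)!}\ge\frac1{\sqrt2}\Big(\frac{eK}{\pi N}\Big)^N.$$
The last inequality is Stirling's estimate. ∎

## 6. Two probabilistic lemmas

**Lemma 6.1.** *Let $\xi$ be a sum of $n-1$ independent Bernoulli variables, each with parameter at least $q\ge0$. Then, with the convention $0\log 0=0$,*
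$$q\,\mathbb E\frac1{\xi+1}\le\frac1n,\qquad q\,\mathbb E\log(\xi+1)\ge q\log(nq).$$

*Proof.* Assume $q>0$. By monotonicity we may take all the parameters equal to $q$. Then
$$\mathbb E\frac1{\xi+1}=\frac{1-(1-q)^n}{nq}\le\frac1{nq}.$$
Jensen's inequality gives $\mathbb E\log(\xi+1)\ge-\log\mathbb E\frac1{\xi+1}$. ∎

Let $e_1,\dots,e_b$ be an orthonormal basis of $\mathbb R^b$. For $S\subset\{1,\dots,b\}$, the formula
$$\mathbb P_S(Y)=\big(\det[e_i(p)]_{i\in S,\,p\in Y}\big)^2$$
defines a probability distribution on the $|S|$-element subsets $Y$ of $\{1,\dots,b\}$. It is determinantal with kernel $\sum_{i\in S}e_i(p)e_i(p')$.

**Lemma 6.2** [PP], [Ly]. *Let $\Phi$ be a function on subsets of $\{1,\dots,b\}$ that changes by at most $\Delta$ when one point is added or removed. Then, for nonempty $S,S'$ and $\varepsilon>0$,*
$$\mathbb P_S\{|\Phi-\mathbb E_S\Phi|>\varepsilon\}\le2\exp\Big(-\frac{\varepsilon^2}{8|S|\Delta^2}\Big),\qquad|\mathbb E_S\Phi-\mathbb E_{S'}\Phi|\le\Delta\,|S\triangle S'|.$$

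The first inequality is [PP, Theorem 3.1], which applies because determinantal measures are strongly Rayleigh [BBL]. For the second, [Ly, Theorem 6.2] gives a coupling in which a sample of $\mathbb P_{S\cap S'}$ is contained in a sample of $\mathbb P_S$. The two samples differ in exactly $|S\setminus S'|$ points. The same applies to $S'$.

## 7. Determinantal distributions

This section is needed only for the local statistics. Let $R$ be the square $\{0,\dots,M-1\}^2$, where $n$ divides $M$. Fix a level $\ell$ and drop it from the notation, so that $a=a_\ell$, $b=b_\ell$, $A=A_\ell$, $T=T_\ell$. The vertical tiling shows that $|a-b/n|\le1$. Number the cells of the level from $1$ to $b$.

Fix a continuous compactly supported function $f\ge0$ on $\mathbb R$. Let $\mathcal L(f)$ be the expectation of $\exp(-\sum f(z))$, where the sum is over the points of the sine process. This is the determinantal process with kernel $\frac{\sin\pi(z-z')}{\pi(z-z')}$. For $Y\subset\{1,\dots,b\}$ put
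$$\Phi(Y)=\frac1b\sum_{p=1}^b\exp\Big(-\sum_{y\in Y}f\Big(\frac{y-p}n\Big)\Big).$$

**Proposition 7.1.** *Let $\varepsilon>0$, and let $\Pi$ be the coordinate projection onto the $a$-element sets $Y$ with $|\Phi(Y)-\mathcal L(f)|>3\varepsilon$. There are $\gamma>0$ and $n_0$, depending only on $f$ and $\varepsilon$, such that*
$$\|T\Pi\|\le e^{-\gamma a}\|T\|$$
*whenever $n\ge n_0$ and $b\ge b_0(n,f,\varepsilon)$.*

*Proof.* We first diagonalize $T^{\mathsf T}T$. The preceding level has $b+1$ or $b-1$ cells. The matrix $A^{\mathsf T}A$ is tridiagonal with eigenvalues $\sigma_i^2=4\sin^2u_i$, $1\le i\le b$. In the two cases its orthonormal eigenvectors are given, respectively, by
$$e_i(p)\propto(-1)^p\sin\frac{\pi ip}{b+1},\qquad u_i=\frac{\pi i}{2b+2};$$
$$e_i(p)\propto(-1)^p\cos\frac{\pi(i-1)(p-\frac12)}b,\qquad u_i=\frac{\pi(i-1)}{2b}.$$

Hence $T^{\mathsf T}T=\Lambda^{b-a}(A^{\mathsf T}A)$ has the orthonormal eigenvectors
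$$\psi_S(Y)=\det[e_i(p)]_{i\notin S,\,p\notin Y},\qquad |S|=a,$$
with eigenvalues $\prod_{i\notin S}\sigma_i^2$. Complementary minors of an orthogonal matrix agree up to sign, so $\psi_S(Y)^2=\mathbb P_S(Y)$. The largest eigenvalue corresponds to $S_0=\{1,\dots,a\}$.

Next we evaluate $\mathbb E_{S_0}\Phi$. Let $b\to\infty$ with $n$ and $p-p'$ fixed, while $p$ and $b-p$ tend to infinity. Summing geometric progressions, we find that the kernel of $\mathbb P_{S_0}$ tends to
$$(-1)^{p+p'}\,\frac{\sin(\pi(p-p')/n)}{\pi(p-p')}.$$
The signs cancel in determinants. Thus $\mathbb E_{S_0}\Phi$ tends to
$$\sum_{k\ge0}\frac{(-1)^k}{k!\,n^k}\sum_{z_1,\dots,z_k\in\frac1n\mathbb Z}\ \prod_{j=1}^k\big(1-e^{-f(z_j)}\big)\,\det\Big[\frac{\sin\pi(z_i-z_j)}{\pi(z_i-z_j)}\Big].$$
The inner sums are Riemann sums, and the determinants lie in $[0,1]$. So this series tends to $\mathcal L(f)$ as $n\to\infty$. For large $n$ and $b\ge b_0$ we therefore have
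$$|\mathbb E_{S_0}\Phi-\mathcal L(f)|\le\varepsilon. \tag{7.1}$$

We now count the eigenvalues close to the largest one. Let $\alpha_S$ be the eigenvalue of $\psi_S$ divided by $\|T\|^2$. Since $|S|=|S_0|$,
$$\alpha_S=\prod_{i\in S\triangle S_0}\beta_i,\qquad\beta_i=\begin{cases}\sigma_i^2/\sigma_{a+1}^2,&i\le a,\\ \sigma_{a+1}^2/\sigma_i^2,&i>a.\end{cases}$$
We may assume $u_{a+1}\le\pi/6$. The function $(\sin^2u)/u$ increases on $(0,\pi/6]$, and on $[\pi/6,\pi/2]$ it is at least its value at $\pi/6$. Consequently
$$\beta_i\le\frac i{a+1}\quad(i\le a),\qquad\beta_i\le\frac{a+1}i\quad(i>a).$$

Let $0<\delta\le\frac12$, and call $S$ *heavy* if $\alpha_S>e^{-\delta^2a}$. Comparison with integrals gives $\sum_i\beta_i^{1/\delta}\le3\delta(a+1)+1$. For large $a$, the number of heavy sets is therefore at most
$$e^{\delta a}\sum_S\alpha_S^{1/\delta}\le e^{\delta a}\prod_i\big(1+\beta_i^{1/\delta}\big)\le e^{5\delta a}. \tag{7.2}$$
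Moreover, if $|S_0\setminus S|=d$, then
$$\alpha_S\le\prod_{j=1}^d\Big(1-\frac j{a+1}\Big)\le e^{-d^2/(2a+2)}.$$
So every heavy set satisfies $|S\triangle S_0|=2d\le4\delta a$.

Adding a point to $Y$ affects $O(n)$ terms of $\Phi$, each by at most $1/b$. Hence Lemma 6.2 applies with $\Delta=C/a$, where $C$ depends only on $f$. Choose $\delta$ so that $4C\delta\le\varepsilon$ and $5\delta\le\varepsilon^2/(16C^2)$. By Lemma 6.2 and (7.1), every heavy $S$ satisfies $|\mathbb E_S\Phi-\mathcal L(f)|\le2\varepsilon$, and therefore
$$\|\Pi\psi_S\|^2\le2e^{-\varepsilon^2a/(8C^2)}.$$
Together with (7.2) this gives
$$\frac{\|T\Pi\|^2}{\|T\|^2}\le e^{-\delta^2a}+\sum_{S\text{ heavy}}\|\Pi\psi_S\|^2\le e^{-\delta^2a}+2e^{-\varepsilon^2a/(16C^2)}.$$
Neither $\delta$ nor $C$ depends on $n$, and the claim follows. ∎

## 8. Asymptotics

We can now prove the main theorem.

**Theorem 8.1.** *There is an absolute constant $C$ such that, for all $n\ge2$,*
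$$\log\frac{en}\pi-C\sqrt{\frac{\log n}n}\ \le\ \mu_n\ \le\ \lambda_n.$$
*In particular, $e^{\mu_n}/n\to e/\pi$ as $n\to\infty$.*

By (3.2) and Theorem 3.3, the supremum of the entropy per tile over all finite regions has the same asymptotics. Theorem 8.1 also has the following consequence for random tilings.

**Corollary 8.2.** *Take a uniformly random tiling of the $M\times M$ square, where $n$ divides $M$, and an independent uniformly random cell $(x,y)$ of the square. Let $\mathcal X$ be the set of numbers $(x'-x)/n$, where $(x',y')$ runs over the first cells of ribbons on level $x+y$. Then for every continuous compactly supported $f\ge0$,*
$$\lim_{n\to\infty}\ \limsup_{M\to\infty}\ \Big|\mathbb E\exp\Big(-\sum_{z\in\mathcal X}f(z)\Big)-\mathcal L(f)\Big|=0.$$
*That is, $\mathcal X$ converges in distribution to the sine process.*

*Proof of Corollary 8.2.* Fix $\varepsilon>0$ and take $\gamma$ from Proposition 7.1. By Theorem 8.1 and (3.2), we may assume that $n\ge n_0$ and $\lambda_n-\mu_n<\gamma\varepsilon/2$. Call a level *bad* for a tiling if it has at least $b_0$ cells and its set $Y$ of first cells satisfies $|\Phi(Y)-\mathcal L(f)|>3\varepsilon$.

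Let $D$ be a set of levels with at least $b_0$ cells each. To count the tilings for which every level of $D$ is bad, replace $T_\ell$ by $T_\ell\Pi$ in (3.1) for $\ell\in D$. By Theorem 3.3 and Proposition 7.1, there are at most
$$\exp\Big(\lambda_n\frac{M^2}n-\gamma\sum_{\ell\in D}a_\ell\Big)$$
such tilings. There are at most $4^M$ sets $D$, while the total number of tilings is $\exp((\mu_n+o(1))M^2/n)$. Hence, with probability tending to $1$ as $M\to\infty$, the bad levels contain at most $\varepsilon M^2/n$ first cells. Since $b_\ell\le n(a_\ell+1)$, they then contain at most $\varepsilon M^2+2nM$ cells.

The levels with fewer than $b_0$ cells contain $O(1)$ cells altogether. The expectation in the statement is the expected average of $\Phi$ over the levels, with weights $b_\ell/M^2$. As $\Phi$ and $\mathcal L(f)$ lie in $[0,1]$, it differs from $\mathcal L(f)$ by at most $4\varepsilon+o(1)$. ∎

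*Proof of Theorem 8.1.* The upper bound follows from Theorem 3.3. For the lower bound we may assume that $n$ is large. We construct a random sequence of words and estimate its Shannon entropy $\mathcal H$ in four steps. All implied constants are absolute.

**Step 1.** We begin with the construction. Put
$$\kappa=\Big\lceil\sqrt{n/\log n}\,\Big\rceil,\qquad N=n,\qquad K=\kappa n,\qquad Q=(\kappa+2)n,$$
and let $\mathcal F$ be as in Proposition 5.2. Independently for each color, choose a uniformly random array from $\mathcal F$ and add to all its entries one uniformly random shift from $\{0,\dots,n-1\}$. The values of the resulting cards lie in $[1,Q]$. Denote the collection of all these values by $V$.

Order the cards present on level $-1$ by value, breaking ties by color. To pass to the next level, delete the cards that do not stay and insert the new ones as follows. If $\xi$ staying cards have the same value as a new card, there are $\xi+1$ places for it that keep the row weakly increasing. Choose one of them uniformly, independently of all other choices. The new cards have distinct values, so these insertions do not interfere with each other.

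By Proposition 5.1 we obtain a random sequence $\mathbf w$ among those counted by $Z_L$. Therefore
$$\log Z_L\ge\mathcal H(\mathbf w)=\mathcal H(V)+\mathcal H(\mathbf w\mid V)-\mathcal H(V\mid\mathbf w). \tag{8.1}$$

**Step 2.** We estimate the three terms in (8.1). Below, sums over cards run over the cards born on the levels $0,\dots,2nL-1$.

Conditioning on the shifts gives $\mathcal H(V)\ge n\log|\mathcal F|$. The cards of one color in a row have distinct values. So, given $V$, different choices of places produce different sequences of words, and
$$\mathcal H(\mathbf w\mid V)=\sum_{\text{cards}}\mathbb E\log(\xi+1).$$

To bound the last term, reveal the values in order of birth. The $n^2$ cards born on negative levels contribute at most $n^2\log Q$. Call a new card *enclosed* if both its immediate neighbors in the row are staying cards and these two have equal values. Whether a card is enclosed is determined by $\mathbf w$ and the values of the cards born on earlier levels. If it is enclosed, its value is determined as well. Otherwise its value contributes at most $\log Q$.

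A new card is enclosed unless it takes the first or the last of its $\xi+1$ places. Hence
$$\mathcal H(V\mid\mathbf w)\le n^2\log Q+2\log Q\sum_{\text{cards}}\mathbb E\frac1{\xi+1}.$$
Substituting into (8.1), we get
$$\log Z_L\ge n\log|\mathcal F|-n^2\log Q+\sum_{\text{cards}}\mathbb E\Big(\log(\xi+1)-\frac{2\log Q}{\xi+1}\Big). \tag{8.2}$$

**Step 3.** Here we use the independence of the colors. Let $p_s(v)$ be the probability that layer $s$ of a shifted array contains the value $v$. In terms of the array before the shift,
$$p_s(v)=\frac1n\,\mathbb E\,\big|x^s\cap(v-n,v]\big|.$$
By (5.1), the numbers of points of two consecutive layers in an interval differ by at most $1$. Thus $|p_s(v)-p_{s-1}(v)|\le1/n$. Also $\sum_vp_s(v)=n$.

Fix a level $\ell=ns+c$ with $0\le s<2L$, and put
$$q(v)=\min\{p_s(v),p_{s-1}(v)\},\qquad\Sigma=\sum_{v=1}^Qq(v).$$
Then
$$p_s(v)-\frac1n\le q(v)\le p_s(v),\qquad n-\kappa-2\le\Sigma\le n.$$

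Let $\xi_v$ be the number of staying cards of value $v$. The staying cards come from layer $s$ for the colors less than $c$, and from layer $s-1$ for the colors greater than $c$. Therefore $\xi_v$ is a sum of $n-1$ independent Bernoulli variables with parameters at least $q(v)$. It is also independent of the array of color $c$.

By Lemma 6.1 and the convexity of $z\log z$, the cards born on level $\ell$ satisfy
$$\begin{aligned}
\mathbb E\sum\log(\xi+1)&=\sum_vp_s(v)\,\mathbb E\log(\xi_v+1)\ \ge\ \sum_vq(v)\log(nq(v))\\
&\ge\Sigma\log\frac{n\Sigma}Q=n\log\frac n{\kappa+2}-O(\kappa\log n).
\end{aligned} \tag{8.3}$$
Similarly,
$$\mathbb E\sum\frac1{\xi+1}\le\sum_v\Big(q(v)+\frac1n\Big)\mathbb E\frac1{\xi_v+1}\le\frac{2Q}n=2(\kappa+2). \tag{8.4}$$

**Step 4.** We have $\log Q=O(\log n)$. Insert (8.3) and (8.4) into (8.2) for each of the $2nL$ levels, and bound $|\mathcal F|$ by Proposition 5.2. This gives
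$$\frac{\log Z_L}{2n^2L}\ge\log\frac{e\kappa}\pi+\log\frac n{\kappa+2}-O\Big(\frac{\kappa\log n}n\Big)-\frac{\log Q}{2L}.$$
The first term is the entropy of a single color, and the second comes from its position among the other colors. Let $L\to\infty$ and apply Proposition 4.1:
$$\mu_n\ge\log\frac{en}\pi-O\Big(\frac1\kappa+\frac{\kappa\log n}n\Big)=\log\frac{en}\pi-O\Big(\sqrt{\frac{\log n}n}\Big).\qquad∎$$

## References

[B] A. Borodin, *Longest increasing subsequences of random colored permutations*, Electron. J. Combin. 6 (1999), R13.

[BBL] J. Borcea, P. Brändén, T. M. Liggett, *Negative dependence and the geometry of polynomials*, J. Amer. Math. Soc. 22 (2009), 521–567.

[BCK] S. R. Blackburn, Y. Chen, V. Kargin, *An upper bound on the per-tile entropy of ribbon tilings*, preprint, 2024.

[Bo] C. Boutillier, *The bead model and limit behaviors of dimer models*, Ann. Probab. 37 (2009), 107–142.

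[BR] Yu. Baryshnikov, D. Romik, *Enumeration formulas for Young tableaux in a diagonal strip*, Israel J. Math. 178 (2010), 157–186.

[CK] Y. Chen, V. Kargin, *On enumeration and entropy of ribbon tilings*, Electron. J. Combin. 30 (2023).

[FS] S. Fomin, D. Stanton, *Rim hook lattices*, St. Petersburg Math. J. 9 (1998), 1007–1016.

[K] P. W. Kasteleyn, *The statistics of dimers on a lattice, I*, Physica 27 (1961), 1209–1225.

[Li] E. H. Lieb, *Solution of the dimer problem by the transfer matrix method*, J. Math. Phys. 8 (1967), 2339–2341.

[Ly] R. Lyons, *Determinantal probability measures*, Publ. Math. IHÉS 98 (2003), 167–212.

[P] I. Pak, *Ribbon tile invariants*, Trans. Amer. Math. Soc. 352 (2000), 5525–5561.

[PP] R. Pemantle, Y. Peres, *Concentration of Lipschitz functionals of determinantal and other strong Rayleigh measures*, Combin. Probab. Comput. 23 (2014), 140–160.

[S] S. Sheffield, *Ribbon tilings and multidimensional height functions*, Trans. Amer. Math. Soc. 354 (2002), 4789–4813.

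[SW] D. Stanton, D. White, *A Schensted algorithm for rim hook tableaux*, J. Combin. Theory Ser. A 40 (1985), 211–247.

[TF] H. N. V. Temperley, M. E. Fisher, *Dimer problem in statistical mechanics — an exact result*, Philos. Mag. 6 (1961), 1061–1063.
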